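\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\WP}{\mathit{WP}}
\newcommand{\ch}{\overline{C_+}}

\begin{document}

\title[Weyl group invariants by restriction to a chamber]{Weyl group invariants of the toric variety of Weyl chambers, by restriction to one chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be a Weyl group, $\WP$ the weight polytope of a strongly dominant weight, and $P$ the dominant part of $\WP$. Gui, Hu and Liu constructed a ring isomorphism $H^*(X(P);\mathbb{Q}) \cong H^*(X(\WP);\mathbb{Q})^W$ for the associated toric varieties, and extended it to all finite Coxeter groups. We give a short proof of both results. Summing over $W$ and then restricting to the dominant chamber computes the invariants of the face ring and of its linear ideal at the same time. This yields the generators and all the relations of the invariant ring, with no dimension count, character formula or Poincar\'e duality.
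\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced crystallographic root system $\Phi$ spanning a Euclidean space $E$ of dimension $r$, with Weyl group $W$ and closed dominant chamber $\ch$. A point $\lambda$ in the interior of $\ch$ determines a weight polytope and a dominant weight polytope,
\[
\WP := \operatorname{Conv}(W\lambda), \qquad P := \WP \cap \ch .
\]
Both are simple, and their normal fans are rational with respect to the coweight lattice. We write $X(\WP)$ and $X(P)$ for the resulting toric varieties. The group $W$ acts on the first of them, and the character of its action on cohomology is known; see, for example, \cite{Ste94, Leh08}.

Since $P$ is a fundamental region for $W$ in $\WP$, one expects $X(P)$ to account for the invariant part of this cohomology. Horiguchi, Masuda, Shareshian and Song \cite{HMSS} proved this in the classical types, and Song \cite{Song} in rank two. The general statement is the main theorem of Gui, Hu and Liu. To state it, let $\varpi_1^\vee, \dots, \varpi_r^\vee$ be the fundamental coweights. Let $x_i$ be the class of the toric divisor of $X(P)$ with ray generator $\varpi_i^\vee$, and let $X_\rho$ be the class of the toric divisor of $X(\WP)$ with ray generator $\rho$.

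\begin{theorem}[{\cite[Theorem 1.2]{GHL}}] \label{thm-main}
There is a unique isomorphism of graded rings
\[
\varphi \colon H^*(X(P);\mathbb{Q}) \xrightarrow{\ \sim\ } H^*(X(\WP);\mathbb{Q})^W
\]
such that $\varphi(x_i) = \sum_{\rho \in W\varpi_i^\vee} X_\rho$ for $i = 1, \dots, r$.
\end{theorem}

The proof in \cite{GHL} defines $\varphi$ on generators and checks that the relations are preserved. It then obtains surjectivity from a product formula for orbit sums of monomials. Injectivity needs an outside input, namely that the invariant ring has dimension $2^r$ \cite{Leh08, Ste94}, or alternatively Poincar\'e duality. Gong \cite{Gong26} has extended the theorem to parabolic subgroups and to more general polytopes, again starting from a map on generators, a check of the relations and a generation lemma. For arbitrary complete simplicial fans, Gui \cite{Gui26} computes the Poincar\'e polynomial of the invariants from a character formula.

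There are also geometric routes. Both rings are isomorphic to the cohomology of the Peterson variety \cite{AHMMS, AZ}. Moreover, $X(\WP)/W$ and $X(P)$ are homotopy equivalent \cite{Gong24}, and Crowley, Gong and Simpson \cite{CGS} showed by multiplicative invariant theory that they are isomorphic varieties. These last two results require a lattice, and they do not describe the induced map on cohomology (see \cite[Remark 1.3]{Gong26}).

Our aim is a simpler proof, in which the invariant ring is computed outright. Let $\alpha_i$ and $\varpi_i$ be the simple roots and the fundamental weights. We regard each $\varpi_i$ as a linear form in $\alpha_1, \dots, \alpha_r$.

\begin{theorem} \label{thm-pres}
The assignment $\alpha_i \mapsto \sum_{\rho \in W\varpi_i^\vee} X_\rho$ induces an isomorphism of graded rings
\[
\mathbb{Q}[\alpha_1, \dots, \alpha_r]/(\alpha_1\varpi_1, \dots, \alpha_r\varpi_r) \xrightarrow{\ \sim\ } H^*(X(\WP);\mathbb{Q})^W .
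\]
\end{theorem}

The cohomology of $X(\WP)$ is the quotient $A/J$ of a face ring by an ideal generated by linear forms, so its invariant ring is $A^W/J^W$. The point of our proof is that $J^W$ is as easy to compute as $A^W$. Both are spanned by sums over $W$, and the restriction of such a sum to the dominant chamber can be written down by inspection; see \eqref{eq-key}. Thus the relations are found and shown to be complete in a single step. Theorem \ref{thm-main} follows by eliminating $r$ variables from the standard presentation of $H^*(X(P);\mathbb{Q})$.

The proofs quote only three textbook facts on reflection groups, together with Danilov's theorem, which translates the statements into algebra. What we need about the two polytopes is proved in Section \ref{sec-polytopes}.

\begin{remark} \leavevmode
\begin{enumerate}
\item The statement of Theorem \ref{thm-pres} is not new. This quadratic presentation goes back to Klyachko \cite{Kly85, Kly95}; we have not been able to compare our argument with the one in \cite{Kly95}. The same presentation holds for the Peterson variety \cite{HHM}, and its relation to the presentation of $H^*(X(P);\mathbb{Q})$ is explained by Abe and Zeng \cite[Section 6.5]{AZ}. None of these results is assumed here.
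\item That $A^W$ is a polynomial ring belongs to the invariant theory of face rings developed by Garsia--Stanton \cite{GS} and Reiner \cite{Rei92}, and its generators are also determined in \cite{GHL}. Restriction to a chamber comes from the familiar description of $A$ as a ring of piecewise polynomial functions (see \cite{Bri97}). Our contribution is the direct computation of $J^W$ by the same restriction.
\end{enumerate}
\end{remark}

No lattice enters the computation. We therefore carry it out for all root systems at once, and read off the noncrystallographic theorem of \cite{GHL} in Section \ref{sec-gen}.

\section{Preliminaries}

\subsection{Notations}

From now on $\Phi$ is a finite reduced root system spanning $E$, not necessarily crystallographic or irreducible, and $W$ is its reflection group. We identify $E$ with its dual through the inner product $\langle \cdot, \cdot \rangle$, and put $[r] := \{1, \dots, r\}$.

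$\alpha_i$, $\alpha_i^\vee$, $s_i$: The simple roots, coroots and reflections, with $\alpha_i^\vee = 2\alpha_i/\langle \alpha_i, \alpha_i \rangle$.

$\varpi_i$, $\varpi_i^\vee$: The vectors defined by $\langle \varpi_i, \alpha_j^\vee \rangle = \langle \alpha_j, \varpi_i^\vee \rangle = \delta_{ij}$. They are positive multiples of each other, and are fixed by $s_j$ for $j \neq i$.

$\ch$: The cone spanned by $\varpi_1^\vee, \dots, \varpi_r^\vee$.

$\lambda$: A point with $\langle \lambda, \alpha_i^\vee \rangle > 0$ for all $i$. It defines $\WP$ and $P$ as above.

$\Bbbk$: A subfield of $\mathbb{R}$ containing all $\langle \alpha_i, \alpha_j^\vee \rangle$.

$V$: The $\Bbbk$-span of the simple roots. It is $W$-stable, and $\varpi_1, \dots, \varpi_r$ is another basis of it.

$S$: The symmetric algebra $\operatorname{Sym}_\Bbbk V = \Bbbk[\alpha_1, \dots, \alpha_r]$, with $V$ in degree $2$.

\smallskip
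Every $q \in E$ has the two expansions
\begin{equation} \label{eq-dual}
q = \sum_{i \in [r]} \langle q, \varpi_i^\vee \rangle\, \alpha_i = \sum_{i \in [r]} \langle q, \alpha_i^\vee \rangle\, \varpi_i .
\end{equation}
We use the following facts from \cite[Sections 1.3 and 1.12]{Hum90}.
\begin{enumerate}
\item[(R1)] $\langle \alpha_i, \alpha_j \rangle \le 0$ for $i \ne j$.
\item[(R2)] Every $W$-orbit in $E$ meets $\ch$ in exactly one point.
\item[(R3)] If $p \in \ch$ and $w \in W$, then $p - wp$ is a nonnegative combination of simple roots. Hence $\langle wp, v \rangle \le \langle p, v \rangle$ for all $v \in \ch$.
\end{enumerate}

\subsection{Face rings and cohomology of toric orbifolds} \label{sec-rings}

Let $Y \subset E$ be a simple polytope of dimension $r$. Suppose that an outward normal vector $\rho$ with $\langle V, \rho \rangle \subseteq \Bbbk$ has been chosen for each facet. The \emph{face ring} $A(Y)$ is the polynomial ring over $\Bbbk$ in variables $X_\rho$ of degree $2$, modulo those monomials whose facets have no common point. Put
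\[
\theta_q := \sum_\rho \langle q, \rho \rangle X_\rho \quad (q \in V),
\qquad
R(Y) := A(Y)/(\theta_q \mid q \in V).
\]

\begin{theorem}[{\cite[Theorem 10.8 and Remark 10.9]{Dan78}}] \label{thm-danilov}
Let $\Phi$ be crystallographic and $\Bbbk = \mathbb{Q}$, and suppose that the chosen normals are primitive vectors of the coweight lattice. Let $X(Y)$ be the toric variety of the normal fan of $Y$. Then sending $X_\rho$ to the class of the toric divisor of $\rho$ gives an isomorphism of graded rings $R(Y) \cong H^*(X(Y);\mathbb{Q})$.
\end{theorem}

A lattice automorphism preserving the fan permutes the toric divisors as it permutes the rays. Its action on cohomology is therefore the corresponding permutation of the variables $X_\rho$.

\subsection{Facets of the two polytopes} \label{sec-polytopes}

The two lemmas below are known. The first is standard, and the second says that $P$ is a combinatorial cube \cite{BGH}. We include proofs for completeness; for the use of barycenters, compare \cite[Section 2]{Gong26}.

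\begin{lemma} \label{lem-WP}
The polytope $\WP$ is simple of dimension $r$, with vertex set $W\lambda$. The facets through $w\lambda$ have outward normals $w\varpi_1^\vee, \dots, w\varpi_r^\vee$.
\end{lemma}

\begin{proof}
If $v \in \ch$, then by (R3) the function $\langle \cdot, v \rangle$ attains its maximum on $\WP$ at $\lambda$. Conversely, if it does so, then $0 \le \langle \lambda - s_i\lambda, v \rangle = \langle \lambda, \alpha_i^\vee \rangle \langle \alpha_i, v \rangle$ for all $i$, whence $v \in \ch$. So the normal cone at $\lambda$ is the simplicial cone $\ch$, and the normal cone at $w\lambda$ is $w\ch$.
\end{proof}

We take the elements of $\bigcup_i W\varpi_i^\vee$ as the normals of $\WP$. By (R2) there is exactly one for each facet. In the crystallographic case they are primitive, since each belongs to a basis of the coweight lattice.

Next put $a_i(p) := \langle \lambda - p, \varpi_i^\vee \rangle$ and $b_i(p) := \langle p, \alpha_i^\vee \rangle$, and let
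\[
Q_i := \{p \in P \mid a_i(p) = 0\}, \qquad C_i := \{p \in P \mid b_i(p) = 0\}.
\]

\begin{lemma} \label{lem-P}
The polytope $P$ is simple of dimension $r$, and its facets are the $2r$ sets $Q_i$ and $C_i$. A family of facets has no common point if and only if it contains both $Q_i$ and $C_i$ for some $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-WP}, $\WP$ is cut out by the inequalities $\langle p, w\varpi_i^\vee \rangle \le \langle \lambda, \varpi_i^\vee \rangle$. For $p \in \ch$, those with $w = 1$ imply the others, by (R3). So $P$ is cut out by the $2r$ inequalities $a_i \ge 0$ and $b_i \ge 0$.

Any $p \in \WP$ equals $\lambda - \sum_j a_j(p)\alpha_j$, with all $a_j(p) \ge 0$. Hence (R1) gives
\begin{equation} \label{eq-opposite}
a_i(p) = 0 \ \Longrightarrow\ b_i(p) \ge b_i(\lambda) > 0 \qquad (p \in \WP).
\end{equation}
In particular $Q_i \cap C_i = \emptyset$. On the other hand, given $K \subseteq [r]$, let $p \in \WP$ be the average of the orbit of $\lambda$ under the group generated by the $s_k$ with $k \in K$. This group fixes $p$, so $b_i(p) = 0$ for $i \in K$. For $i \notin K$ it fixes $\varpi_i^\vee$, so $a_i(p) = 0$, and then $b_i(p) > 0$ by \eqref{eq-opposite}. Thus $p$ lies in $P$, on every $C_i$ with $i \in K$ and on every $Q_i$ with $i \notin K$. This proves the claim on intersections.

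By \eqref{eq-opposite}, at most $r$ of the inequalities are tight at any point of $P$. So at a vertex exactly $r$ are tight, their normals are independent, and they define $r$ distinct facets. Each $Q_i$ and each $C_i$ is a nonempty face, and so contains a vertex. The first claim follows.
\end{proof}

We take $\varpi_i^\vee$ as the normal of $Q_i$ and $-\alpha_i^\vee/d_i$ as the normal of $C_i$, where $d_i$ is any positive element of $\Bbbk$. In the setting of Theorem \ref{thm-danilov}, $d_i$ is the integer that makes this vector primitive. The variables of $Q_i$ and $C_i$ are written $x_i$ and $y_i$.

\section{Proof of Main Theorems} \label{sec-proof}

We prove both theorems for the rings $R(\WP)$ and $R(P)$, with arbitrary $\Phi$ and $\Bbbk$. By Theorem \ref{thm-danilov}, the statements in the introduction are the crystallographic case with $\Bbbk = \mathbb{Q}$. Let $I$ denote the ideal $(\alpha_1\varpi_1, \dots, \alpha_r\varpi_r)$ of $S$.

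\subsection{Proof of Theorem \ref{thm-pres}}

Write $A := A(\WP)$ and $J := (\theta_q \mid q \in V)$. The group acts by $wX_\rho = X_{w\rho}$, so that $w\theta_q = \theta_{wq}$. Let $\tau := \sum_{w \in W} w$. In characteristic zero, $\tau$ maps every $W$-module onto its invariants. In particular,
\[
R(\WP)^W = (A/J)^W = A^W/J^W .
\]

Define the \emph{restriction to the dominant chamber} to be the homomorphism of graded $\Bbbk$-algebras
\[
\pi \colon A \to S, \qquad X_{\varpi_i^\vee} \mapsto \alpha_i, \qquad X_\rho \mapsto 0 \ \text{ for all other } \rho .
\]
It is well defined because the facets with normals $\varpi_1^\vee, \dots, \varpi_r^\vee$ have the common point $\lambda$. By \eqref{eq-dual}, we have $\pi(\theta_q) = q$.

For $n \in \mathbb{Z}_{\ge 0}^r$, put $X^n := \prod_i X_{\varpi_i^\vee}^{n_i}$ and $\alpha^n := \prod_i \alpha_i^{n_i}$, and let
\[
W_n := \{ w \in W \mid w\varpi_i^\vee = \varpi_i^\vee \text{ whenever } n_i > 0 \}.
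\]
By (R2), the vector $w\varpi_i^\vee$ lies in $\ch$ only if it equals $\varpi_i^\vee$. Hence $\pi(wX^n)$ is $\alpha^n$ for $w \in W_n$, and is zero for all other $w$. Summing over $W$, we get
\begin{equation} \label{eq-key}
\pi\tau(X^n) = |W_n|\, \alpha^n,
\qquad
\pi\tau(\theta_q X^n) = \alpha^n \sum_{w \in W_n} wq .
\end{equation}

Facets with a common point have a common vertex. So, by Lemma \ref{lem-WP}, every nonzero monomial of $A$ has the form $wX^n$. Since $\tau w = \tau$ and $\theta_q \cdot wX^n = w(\theta_{w^{-1}q}X^n)$, it follows that the elements $\tau(X^n)$ span $A^W$, and the elements $\tau(\theta_q X^n)$ span $J^W$.

By the first formula in \eqref{eq-key}, $\pi$ takes a spanning family of $A^W$, indexed by $n$, to a basis of $S$. Therefore $\pi \colon A^W \to S$ is a ring isomorphism, and $\pi(J^W)$ is an ideal of $S$.

The second formula identifies this ideal. If $n_j = 0$, then $s_j$ belongs to $W_n$, so it fixes $\bar q := \sum_{w \in W_n} wq$; that is, $\langle \bar q, \alpha_j^\vee \rangle = 0$. By \eqref{eq-dual}, $\bar q$ is thus a combination of those $\varpi_i$ for which $\alpha_i$ divides $\alpha^n$. Hence $\alpha^n \bar q \in I$, and $\pi(J^W) \subseteq I$. Conversely, take $X^n = X_{\varpi_i^\vee}$ and $q = \varpi_i$. Then $W_n$ fixes $q$, and the formula gives $|W_n|\,\alpha_i\varpi_i \in \pi(J^W)$. So $\pi(J^W) = I$, and $\pi$ induces an isomorphism of graded rings
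\begin{equation} \label{eq-iso-WP}
R(\WP)^W \xrightarrow{\ \sim\ } S/I, \qquad \sum_{\rho \in W\varpi_i^\vee} X_\rho \longmapsto \alpha_i .
\end{equation}
Its inverse is the map in Theorem \ref{thm-pres}. \qed

\subsection{Proof of Theorem \ref{thm-main}}

By Lemma \ref{lem-P}, the ring $R(P)$ is generated by the $x_i$ and $y_i$, subject to $x_iy_i = 0$ and to the linear relations $\theta_q = 0$. It suffices to impose the latter for the basis $\varpi_1, \dots, \varpi_r$ of $V$, where they read
\begin{equation} \label{eq-y}
y_i = d_i \sum_{j \in [r]} \langle \varpi_i, \varpi_j^\vee \rangle\, x_j , \qquad i \in [r].
\end{equation}
Use them to eliminate the $y_i$, and rename $x_j$ as $\alpha_j$. By \eqref{eq-dual}, $y_i$ becomes $d_i\varpi_i$, so $x_iy_i$ becomes $d_i\alpha_i\varpi_i$. Hence $R(P) \cong S/I$ by $x_i \mapsto \alpha_i$. Composing with the inverse of \eqref{eq-iso-WP} gives the isomorphism $\varphi$. It is unique because the $x_i$ generate $R(P)$. \qed

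\begin{remark}
The isomorphism constructed in \cite{GHL} takes the same values on the $x_i$, so it coincides with $\varphi$. The formula given there for the image of $y_i$ is recovered by applying $\varphi$ to \eqref{eq-y} and subtracting $d_i\theta_{\varpi_i}$, which vanishes in $R(\WP)$:
\[
\varphi(y_i) = d_i \sum_{j \in [r]} \ \sum_{\rho \in W\varpi_j^\vee} \langle \varpi_i, \varpi_j^\vee - \rho \rangle\, X_\rho .
\]
\end{remark}

\section{The case of finite Coxeter groups} \label{sec-gen}

Let $W$ be any finite Coxeter group, and let $E$ be its geometric representation. Then $W$ is the reflection group of a root system of unit vectors spanning $E$ \cite[Sections 5.4 and 6.4]{Hum90}. Take $\Bbbk = \mathbb{R}$ and $d_i = 2$, so that the normals of $P$ are the vectors $\varpi_i^\vee$ and $-\alpha_i$. With these choices, $R(P)$ and $R(\WP)$ are exactly the algebras that replace cohomology in \cite[Section 4]{GHL}, where our $\varpi_i^\vee$ is written $\varpi_i$.

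\begin{theorem}[{\cite[Theorem 4.2]{GHL}}]
For every finite Coxeter group $W$ and every strongly dominant $\lambda$, the assignment $x_i \mapsto \sum_{\rho \in W\varpi_i^\vee} X_\rho$ defines an isomorphism of graded $\mathbb{R}$-algebras $R(P) \cong R(\WP)^W$.
\end{theorem}

\begin{proof}
This is the case $\Bbbk = \mathbb{R}$, $d_i = 2$ of what was proved in Section \ref{sec-proof}.
\end{proof}

\begin{remark}
The dimension formula quoted in \cite{GHL} from \cite{Leh08, Ste94} is now a consequence. View the $\alpha_i\varpi_i$ as quadratic functions on $E \otimes \mathbb{C}$. Their common zero set is a union of subspaces defined over $\mathbb{R}$, and a real common zero $v$ satisfies $\langle v, v \rangle = \sum_i \langle \alpha_i, v \rangle \langle \varpi_i^\vee, v \rangle = 0$. So the origin is the only common zero, and these $r$ quadrics form a regular sequence. By \eqref{eq-iso-WP}, the Poincar\'e polynomial of $R(\WP)^W$ is $(1-t^4)^r/(1-t^2)^r = (1+t^2)^r$, and its dimension is $2^r$.
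\end{remark}

\end{document}
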